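\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\tG}{\mathsf G}
\newcommand{\tN}{\mathsf N}
\newcommand{\tT}{\mathsf T}
\newcommand{\tW}{\mathsf W}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\isop}{\mathsf{isop}}
\newcommand{\asy}{\textsf{asymp}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\topo}{\textup{top}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
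\title{Counting cycles and the Friedlander--Milnor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beke's theorem that Friedlander's isomorphism conjecture for a reductive group $\tG$ amounts to an isoperimetric inequality in the bar complexes of the groups $\tG(\Fb_p)$. One counting argument covers all characteristics, and a hypothesis on the maximal torus in characteristic zero is removed.
\end{abstract}
\maketitle

\section*{Introduction}

A Lie group $G$ has two classifying spaces: its own, and that of the underlying discrete group $G^\delta$. They are expected to have the same cohomology modulo any prime $l$.

\smallskip
\noindent\textbf{Milnor's conjecture \cite{Mi}:} The natural map
\[
H^n_\topo(BG,\Z/l)\to H^n(G^\delta,\Z/l)
\]
is bijective.

\smallskip
The complex case goes back to Friedlander, who also proposed an algebraic version.

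\smallskip
\noindent\textbf{Friedlander's conjecture \cite{FM84}:} For an algebraic group $G_k$ over an algebraically closed field $k$ in which $l$ is invertible, restriction to rational points gives a bijection
\[
H^n_\et(BG_k,\Z/l)\to H^n(G(k),\Z/l).
\]

For $k=\CC$ the comparison of \'etale with singular cohomology identifies the two maps. Friedlander and Mislin \cite{FM84} settled the case $k=\Fb_p$; other known cases are surveyed in \cite[Ch.~5]{Kn} and \cite{KW}. Beke \cite{Be} discovered that the conjecture over larger fields is governed by a quantitative property of the groups of $\Fb_p$-points. The purpose of this paper is to give a simpler proof of his results.

We fix a prime $l$, a degree $n$, and a reductive group scheme $\tG$ over $\Z$ with connected fibres. Only its geometric fibres enter the theorems, so we may and do assume that $\tG$ is split. From now on homology has coefficients $\Z/l$, and the conjectures refer to this $\tG$, $n$ and $l$.

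For a discrete group $\Gamma$, the $j$-chains of the bar complex are the $\Z/l$-linear combinations of elements of $\Gamma^j$. The differential $d$ takes a tuple to the alternating sum of its faces, which are obtained by deleting an end entry or multiplying two adjacent entries. The \emph{size} $\|c\|$ of a chain is the number of tuples in its support. The \emph{filler norm} of an $n$-chain $b$ is
\[
\|b\|_\fil=\min\{\|c\| : dc=b\},
\]
with value $\infty$ if $b$ is not a boundary.

\begin{defn}[\cite{Be}]
For $K\in\N$, let $\isop_\Gamma(K)$ be the supremum of the filler norms of the $n$-boundaries of size $K$, or $0$ if there are none. The group $\Gamma$ \emph{satisfies an isoperimetric inequality} if its \emph{isoperimetric function} $\isop_\Gamma$ takes only finite values.
\end{defn}

\noindent\textbf{Theorem A.} For a prime $p\neq l$, these conditions are equivalent:
\begin{itemize}
\item $\tG(\Fb_p)$ satisfies an isoperimetric inequality;
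\item Friedlander's conjecture is true over every algebraically closed field of characteristic $p$.
\end{itemize}

In characteristic zero, the bound is required to be eventually independent of the prime.

\medskip
\noindent\textbf{Theorem B.} These conditions are equivalent:
\begin{itemize}
\item (\asy) for each $K$ there is an $L\in\N$ such that $\isop_{\tG(\Fb_p)}(K)\leq L$ for all but finitely many primes $p$;
\item Milnor's conjecture is true for $\tG(\CC)$;
\item Friedlander's conjecture is true over every algebraically closed field of characteristic zero.
\end{itemize}

In \cite{Be}, (\asy) is deduced from the conjecture under the assumption that a maximal torus carries all of $H_n(\tG(\Fb_p))$ for almost all $p$. That assumption can fail when $l$ divides the order of the Weyl group, and we do not need it. The same argument also gives Beke's dichotomy for the size of the homology.

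\medskip
\noindent\textbf{Theorem C.} Let $k$ run through the algebraically closed fields of a fixed characteristic $p\neq l$, possibly zero. Exactly one of the following holds:
\begin{itemize}
\item every $H_n(\tG(k))$ is countable, the groups $\tG(k)$ have a common finite-valued isoperimetric function, and every extension $k\subseteq k'$ induces an isomorphism $H_n(\tG(k))\to H_n(\tG(k'))$;
\item $\card H_n(\tG(k))=\card k$ whenever $k$ is uncountable.
\end{itemize}

\textsl{Conventions.} Cycles and boundaries have degree $n$, and ``countable'' includes ``finite''. We write $\isop_\Gamma(\leq K)$ for the maximum of $\isop_\Gamma(j)$ over $j\leq K$. A subscript $\tG(k)$ is shortened to $k$.

\section{The idea}

The conjecture is a counting problem. There is an integer $e$ such that it holds over $k$ precisely when $H_n(\tG(k))$ has at most $e$ elements, and over $\Fb_p$ there are exactly $e$.

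Consider the assertion that among any $e+1$ cycles of size at most $K$, two differ by the boundary of a chain of size at most $L$. Over an uncountable field, compactness shows that the conjecture is equivalent to this assertion holding for every $K$, with a suitable $L$. The assertion is first-order, so it can be moved to and from $\Fb_p$. There it yields an isoperimetric inequality: test it on an arbitrary boundary together with one representative of each of the $e$ classes. In characteristic zero these representatives must have size bounded independently of $p$. We arrange this by drawing them all from a single group.

\textsl{Historical remarks.} No result of \cite{Be} is assumed below, but several of its ideas are used. The counting assertion and its first-order coding come from \cite[\S4]{Be}, where they lead from the inequality to the conjecture as in our Section~\ref{back}. The covering in Lemma~\ref{compact} comes from \cite[\S5]{Be}, where it serves for Theorem~C. To get from the conjecture to the inequality, Beke constructs a map from the homology of an ultraproduct to the ultraproduct of the homologies, and analyzes its kernel and image \cite[\S\S2--3]{Be}. Our simplification is Lemma~\ref{count}(c): the counting assertion already implies the inequality. This makes the ultraproduct theory unnecessary and gives the three theorems a common proof.

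The bound of Lemma~\ref{uniform} was anticipated in \cite[\S3]{Be}, but proved there only under the torus assumption. Its ingredients are classical: transfer to the normalizer of a torus, Tits's extension of the Weyl group \cite{Ti}, and approximation by locally finite groups as in \cite{FM84,FM86}.

\section{Counting cycles in the bar complex}\label{counting}

Let $\Gamma$ be any group, and let $h_\Gamma(K)$ be the cardinality of the set of homology classes that contain a cycle of size at most $K$. For $K,L,m\in\N$ consider the statement
\begin{quote}
$\Psi(K,L,m)$: if $z_0,\dots,z_m$ are cycles of size at most $K$, then $\|z_i-z_j\|_\fil\leq L$ for some $i\neq j$.
\end{quote}
It becomes weaker as $m$ increases.

\begin{lemma}\label{count}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Psi(K,L,m)$ holds in $\Gamma$, then $h_\Gamma(K)\leq m$.
\item[(b)] If $h_\Gamma(K)\leq m$ and $\isop_\Gamma(\leq 2K)\leq L$, then $\Psi(K,L,m)$ holds in $\Gamma$.
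\item[(c)] If $h_\Gamma(K)=m$ and $\Psi(K,L,m)$ holds in $\Gamma$, then $\isop_\Gamma(\leq K)\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cycles whose difference has finite filler norm are homologous.

(b) Two of the $m+1$ cycles are homologous, and their difference is a boundary of size at most $2K$.

(c) Represent the $m$ classes by cycles $z_1=0,z_2,\dots,z_m$ of size at most $K$. Let $z_0$ be any boundary of size at most $K$. The only homologous pair in this list is $z_0,z_1$, so $\|z_0\|_\fil\leq L$.
\end{proof}

Now take $\Gamma=\tG(k)$. Its elements are the solutions in $k$ of a fixed system of polynomial equations over $\Z$, and its multiplication is given by polynomials over $\Z$. The $j$-chains of size at most $K$ are the sums $\sum_{i=1}^K r_i\vec g_i$ with $r_i\in\Z/l$ and $\vec g_i\in\tG(k)^j$. There are finitely many coefficient vectors $(r_i)$, so quantifying over these chains reduces to quantifying over the coordinates of the $\vec g_i$.

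Such a sum vanishes exactly when its index set can be partitioned into blocks on each of which $\vec g_i$ is constant and the $r_i$ add up to zero. Hence an equation between chains of bounded size, or their boundaries, is a Boolean combination of polynomial equations over $\Z$. It follows that, for chains of bounded size, the conditions $dz=0$, $\|z\|\leq K$ and $\|z-z'\|_\fil\leq L$ are expressed by first-order formulas in the language of rings that do not depend on $k$. In particular, $\Psi(K,L,m)$ is a first-order sentence.

To handle all characteristics together, say that a statement about a prime $p'$ holds \emph{near $p$} if either $p>0$ and it holds for $p'=p$, or $p=0$ and it holds for all but finitely many $p'$. We use quantifier elimination and the Lefschetz principle in the following form \cite[\S\S2.2, 3.2]{Ma}.

\begin{thm}\label{logic}
Let $k$ be algebraically closed of characteristic $p\geq0$.
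\begin{enumerate}
\item[(a)] A first-order formula with parameters in $k$ defines a constructible set. Its truth at a point over $k$ is unchanged in algebraically closed extensions of $k$.
\item[(b)] A first-order sentence holds in $k$ if and only if it holds in $\Fb_{p'}$ for $p'$ near $p$. In particular, its truth depends only on $p$.
\end{enumerate}
\end{thm}

The first conditions of Theorems A and B are the cases $p>0$ and $p=0$ of a single condition:
\begin{quote}
$(\mathrm I_p)$: for each $K$ there is an $L\in\N$ such that $\isop_{\Fb_{p'}}(\leq K)\leq L$ for $p'$ near $p$.
\end{quote}

\section{From Friedlander's conjecture to short fillers}

Let $e$ be the order of the finite group $H_n^\topo(B\tG(\CC))$. As in \cite{Be}, all that we need to know about \'etale cohomology is the following theorem of Friedlander and Mislin \cite[\S\S1--2]{FM84}; see also \cite[Ch.~5]{Kn}.

\begin{thm}
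Let $k$ be algebraically closed of characteristic different from $l$. Then $H^n_\et(B\tG_k,\Z/l)$ has order $e$, and its natural map to $H^n(\tG(k),\Z/l)$ is injective. For $k=\Fb_p$ this map is bijective.
\end{thm}

Since cohomology with field coefficients is dual to homology, we obtain:

\begin{cor}\label{FM}
Friedlander's conjecture holds over such a field $k$ if and only if $\card H_n(\tG(k))\leq e$. For every prime $p\neq l$, $\card H_n(\tG(\Fb_p))=e$.
\end{cor}

The next lemma turns a count of classes into an instance of $\Psi$.

\begin{lemma}\label{compact}
Let $\Omega$ be an uncountable algebraically closed field, and suppose that $m=h_\Omega(K)$ is less than $\card\Omega$. Then $m$ is finite, and $\Psi(K,L,m)$ holds in $\tG(\Omega)$ for some $L$.
\end{lemma}

\begin{proof}
Let $V$ be the disjoint union of $l^K$ copies of $\tG(\Omega)^{nK}$, one for each coefficient vector. Its points $x$ parametrize the $n$-chains $c_x$ of size at most $K$. Choose a representative $z_\alpha$ of each of the $m$ classes. The sets
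\[
\{x: dc_x\neq0\}\qquad\text{and}\qquad\{x:\|c_x-z_\alpha\|_\fil\leq R\}\quad(R\in\N)
\]
cover $V$, and they are constructible by Theorem~\ref{logic}(a). There are fewer than $\card\Omega$ of them, so all are defined over an algebraically closed subfield $k_0$ with $\card k_0<\card\Omega$.

By noetherian induction, every $k_0$-closed set $Y\subseteq V$ is covered by finitely many of these sets. Indeed, we may take $Y$ irreducible. Since $\Omega$ has infinite transcendence degree over $k_0$, some point of $Y$ is generic over $k_0$. A member of the cover containing that point contains a nonempty $k_0$-open subset of $Y$, and the induction hypothesis applies to the complement of this subset.

Taking $Y=V$ shows that $m$ is finite, and that there is one $R$ such that $\|z-z_\alpha\|_\fil\leq R$ for every $\alpha$ and every cycle $z\in\alpha$ of size at most $K$. Among $m+1$ such cycles two lie in the same class, so $L=2R$ works.
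\end{proof}

The following lemma is needed only for Theorem B. Let $\tT\subseteq\tG$ be a split maximal torus, of rank $r$, with normalizer $\tN$ and Weyl group $\tW$. Recall that $\tN(A)/\tT(A)=\tW$ for every integral domain $A$, including $\Z$ \cite[II.1.4]{Ja}.

\begin{lemma}\label{uniform}
There is an $M$ such that $h_{\Fb_p}(M)=e$ for every prime $p$ not dividing $l|\tW|$.
\end{lemma}

\begin{proof}
We construct a group $\Lambda$, independent of $p$, with $H_n(\Lambda)$ finite, and homomorphisms
\[
\Lambda\to\tN(\Fb_p)\hookrightarrow\tG(\Fb_p)
\]
that are both surjective on $H_n$. Homomorphisms do not increase the size of a chain. So it then suffices to choose one cycle in each class of $H_n(\Lambda)$ and let $M$ be the largest of their sizes.

Consider the second map. Let $\nu$ be the number of positive roots and $\lambda$ the length function on $\tW$. The Bruhat decomposition \cite[\S2.9]{Ca} gives $|\tG(\FF_q)|=q^\nu(q-1)^r\sum_w q^{\lambda(w)}$, so
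\[
[\tG(\FF_q):\tN(\FF_q)]=\frac{q^\nu\sum_{w\in\tW}q^{\lambda(w)}}{|\tW|}.
\]
If $q\equiv1\pmod{l|\tW|}$, the numerator is congruent to $|\tW|$ modulo $l|\tW|$, and the index is $1$ modulo $l$. By transfer, $H_n(\tN(\FF_q))\to H_n(\tG(\FF_q))$ is then onto. The subfields $\FF_q\subset\Fb_p$ satisfying this congruence have directed union $\Fb_p$, and homology commutes with directed unions. Hence the second map is onto on $H_n$.

For the first map, let $\Zb$ be the ring of algebraic integers and $\mu\cong\QQ/\Z$ its group of roots of unity. The torsion subgroup $\mu^r$ of $\tT(\Zb)$ is normal in $\tN(\Zb)$ and contains $\tT(\Z)$. Thus $\Lambda=\mu^r\cdot\tN(\Z)$ is an extension
\[
1\to\mu^r\to\Lambda\to\tW\to1.
\]
The groups $H_j(\mu^r)$ are finite for all $j$, as is $\tW$, so $H_n(\Lambda)$ is finite by the Lyndon--Hochschild--Serre spectral sequence.

A ring homomorphism $\Zb\to\Fb_p$ maps $\mu$ onto $\Fb_p^\times$, with kernel the roots of unity of $p$-power order. It therefore induces a surjection $\Lambda\to\tN(\Fb_p)$ whose kernel is a directed union of finite $p$-groups. This kernel has the mod $l$ homology of a point, so $H_n(\Lambda)\to H_n(\tN(\Fb_p))$ is an isomorphism.
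\end{proof}

\begin{prop}\label{forward}
Let $p\neq l$ be a prime or zero. If Friedlander's conjecture holds over one uncountable algebraically closed field $\Omega$ of characteristic $p$, then $(\mathrm I_p)$ holds.
\end{prop}

\begin{proof}
There is an $M$ with $h_{\Fb_{p'}}(M)=e$ for $p'$ near $p$. This is immediate from Corollary~\ref{FM} if $p>0$, and it is Lemma~\ref{uniform} if $p=0$. It suffices to verify $(\mathrm I_p)$ for $K\geq M$.

We have $h_\Omega(K)\leq e$ by Corollary~\ref{FM}, so Lemma~\ref{compact} provides an $L$ for which $\Psi(K,L,e)$ holds over $\Omega$. By Theorem~\ref{logic}(b) it holds over $\Fb_{p'}$ for $p'$ near $p$. There $h_{\Fb_{p'}}(K)=e$, and Lemma~\ref{count}(c) gives $\isop_{\Fb_{p'}}(\leq K)\leq L$.
\end{proof}

\section{From short fillers to Friedlander's conjecture}\label{back}

The converse sends the same sentence in the other direction.

\begin{prop}\label{backward}
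Let $p\neq l$ be a prime or zero. If $(\mathrm I_p)$ holds, then Friedlander's conjecture holds over every algebraically closed field $k$ of characteristic $p$.
\end{prop}

\begin{proof}
Given $K$, choose $L$ with $\isop_{\Fb_{p'}}(\leq2K)\leq L$ for $p'$ near $p$. By Corollary~\ref{FM} and Lemma~\ref{count}(b), $\Psi(K,L,e)$ holds over $\Fb_{p'}$ for $p'$ near $p$, hence over $k$. Lemma~\ref{count}(a) gives $h_k(K)\leq e$. As $K$ was arbitrary, $\card H_n(\tG(k))\leq e$, and Corollary~\ref{FM} applies.
\end{proof}

Propositions~\ref{forward} and~\ref{backward} prove Theorem~A when $p>0$. When $p=0$, taking $\Omega=\CC$, they prove Theorem~B.

\section{The size of the homology}

It remains to prove Theorem~C. All fields in this section are algebraically closed of characteristic $p$. The two alternatives plainly exclude each other, and $\card H_n(\tG(k))\leq\card k$ always holds. So we assume that $\card H_n(\tG(\Omega))<\card\Omega$ for some uncountable $\Omega$, and establish the first alternative.

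By Lemmas~\ref{compact} and~\ref{count}(c), both $h_\Omega(K)$ and $\isop_\Omega(K)$ are finite for all $K$. For each $K,L\in\N$, the existence of a chain of size exactly $K$ and filler norm exactly $L$ is a first-order sentence. Hence $\isop_k=\isop_\Omega$ for every $k$.

Put $L=\isop_\Omega(\leq2K)$. By Lemma~\ref{count}(a) and (b), the inequality $h_k(K)\leq m$ is equivalent to $\Psi(K,L,m)$, so it does not depend on $k$. Therefore $h_k(K)=h_\Omega(K)<\infty$ for all $k$ and $K$, and $H_n(\tG(k))$ is countable.

Finally, let $k\subseteq k'$. By Theorem~\ref{logic}(a), a cycle over $k$ that has a filler over $k'$ has one over $k$. Thus $H_n(\tG(k))\to H_n(\tG(k'))$ is injective. For each $K$ it maps the classes counted by $h_k(K)$ into those counted by $h_{k'}(K)$. These two finite sets have the same cardinality, so the map is also surjective. \qed

\section{The picture as a whole}

In every characteristic, Friedlander's conjecture says that for each $K$ one of the sentences $\Psi(K,L,e)$ is true, and Theorems A and B read this statement over the fields $\Fb_p$. For $p>0$, Theorem~A shows that the first alternative of Theorem~C is equivalent to the conjecture. The argument does not give this for $p=0$, because it has no field of characteristic zero over which the number of classes is known in advance. Beke's question whether an isoperimetric inequality for $\tG(\CC)^\delta$ implies (\asy) is therefore not answered here.

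\end{document}
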